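\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmax}{\widetilde{\max}}
\DeclareMathOperator{\arccot}{arccot}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title[Hypercritical dHYM equation via Monge-Amp\`ere iteration]{Hypercritical deformed Hermitian-Yang-Mills equation on threefolds via Monge-Amp\`ere iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C55; Secondary: 32W20.}
\keywords{Deformed Hermitian-Yang-Mills equation, Hypercritical phase, Calabi-Yau theorem}

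\begin{abstract}
We give a direct proof of the theorem of Chu-Lee, conjectured by Collins-Yau, which decides when the hypercritical deformed Hermitian-Yang-Mills equation is solvable on a compact K\"ahler threefold. The subsolution is obtained by iterating the Calabi-Yau theorem and averaging the iterates. No Nakai-Moishezon criterion for the equation is quoted.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $(X^n,\omega)$ and a closed real $(1,1)$ form $\alpha$. For $\vp\in C^\infty(X)$, denote by $\lambda_1,\dots,\lambda_n$ the eigenvalues of $\alpha_\vp=\alpha+\ddb\vp$ relative to $\omega$. The deformed Hermitian-Yang-Mills (dHYM) equation with phase $\theta$ is
\begin{equation}\label{dHYM}
\sum_{i=1}^n\arccot\lambda_i=\theta,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$. The phase is called hypercritical if $\theta\in(0,\frac\pi2)$.

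Collins-Jacob-Yau \cite{CJY} solved \eqref{dHYM} in the presence of a suitable subsolution, and asked whether intersection numbers detect solvability. In dimension three, Collins-Yau \cite[Proposition 8.4]{CY} found necessary conditions in terms of the numbers $Z_V$ and $\vp_V$ of Definition~\ref{def-Z} below. They conjectured that these conditions are sufficient \cite[Conjecture 8.5]{CY}, and Chu-Lee proved this.

\begin{thm}[Chu-Lee \cite{CL}]\label{main}
Let $(X^3,\omega)$ be a compact K\"ahler threefold and $[\alpha]\in H^{1,1}(X,\mathbb R)$. Equation \eqref{dHYM} has a smooth solution for some $\theta\in(0,\frac\pi2)$ if and only if
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $\left(\int_X\alpha^3\right)\left(\int_X\omega^3\right)<9\left(\int_X\alpha\wedge\omega^2\right)\left(\int_X\alpha^2\wedge\omega\right)$;
\item[(ii)] $\Im\, Z_X>0$ and $\vp_X\in(\frac\pi2,\pi)$;
\item[(iii)] $\Im\, Z_V>0$ and $\vp_V>\vp_X$ for every irreducible subvariety $V\subsetneq X$ of positive dimension.
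\end{enumerate}
\end{thm}

The proof in \cite{CL} verifies the hypotheses of the Nakai-Moishezon type criterion of Chu-Lee-Takahashi \cite{CLT}, and the analytic difficulty lies in that criterion. Following Chen \cite{Chen} and Song \cite{Song}, it is proved by a continuity method, twisted dHYM equations on resolutions of subvarieties and on their products, mass concentration on the diagonal, and gluing. The criteria of Fang-Ma \cite{FM} and Fu-Li-Zhang-Zhang \cite{FLZZ} also apply in this setting. The latter is the closest work to ours. It replaces the product construction by convex duality and a concentration argument of Tosatti \cite{Tosatti}, and it keeps the continuity method and the existence theory for an auxiliary family of fully nonlinear equations.

These criteria are far more general than Theorem~\ref{main}, and our aim is to prove the theorem without them. After a short computation, everything reduces to the following statement. It is a special case of \cite[Theorem 1.1]{FLZZ}; what is new is the proof.

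\begin{thm}\label{cone}
Let $\chi$ and $\sigma$ be K\"ahler forms on a compact connected threefold $X$ such that
\begin{equation}\label{hyp}
\int_X\chi^3>3\int_X\chi\wedge\sigma^2\quad\text{and}\quad\int_S\chi^2>\int_S\sigma^2
\end{equation}
for every irreducible surface $S\subset X$. Then $[\chi]$ contains a K\"ahler form whose eigenvalues relative to $\sigma$ satisfy $\mu_i\mu_j>1$ for all $i\neq j$.
\end{thm}

The main idea is to solve the sequence of Calabi-Yau equations
\[
\gamma_k^3=3\tau^2\,\gamma_{k-1}\wedge\sigma^2,\qquad \gamma_k\in[\chi],
\]
where $\tau>1$ is a cohomological constant. The resulting eigenvalue inequalities telescope, so the averages of the $\gamma_k$ subconverge to a current with $\mu_i\mu_j\geq\tau^2$ in a weak sense. This one step replaces the continuity method, the auxiliary equations, the mass concentration and the duality argument. It remains to smooth the current, which is done once, on $X$ itself. The only equation solved in the proof of Theorem~\ref{cone} is the Calabi-Yau equation.

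We have not found this iteration in the literature, but the other ideas have known sources. Chiose \cite{Chiose} and Popovici \cite{Popovici} used Yau's theorem, together with duality, to turn intersection inequalities into currents. Monge-Amp\`ere equations are iterated in the Ricci iteration \cite{Rubinstein}. The smoothing follows B\l ocki-Ko\l odziej \cite{BK} and Chen \cite{Chen}, and the extension from subvarieties follows Demailly-P\u{a}un \cite{DP}. We prove the versions that we need. The shift of $\alpha$ by $\cot\theta\cdot\omega$ appears in Pingali \cite{Pingali}.

\medskip

Section 2 fixes notation and states the results we quote. Theorem~\ref{cone} is proved in Section 3, and Theorem~\ref{main} in Section 4.

\section{Preliminaries and notations}

From now on $n=3$. We begin with the invariants of Collins-Yau.

\begin{defn}\label{def-Z}
For an irreducible subvariety $V\subset X$ of dimension $p\geq1$, put
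\[
Z_V(t)=-\frac1{p!}\int_V(\alpha-\ii\,t\omega)^p,\qquad Z_V=Z_V(1).
\]
If $Z_V(t)\ne0$ for $t\geq1$, the slicing angle $\vp_V$ is the value at $t=1$ of the continuous argument of $Z_V(t)$ that tends to $-(p-2)\frac\pi2$ as $t\to+\infty$.
\end{defn}

Besides elementary properties of plurisubharmonic (psh) functions \cite{Demailly}, we quote the following results.

\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(A)] (Yau \cite{Yau}) On a compact connected K\"ahler manifold, every smooth positive volume form of the correct total mass is the top power of a K\"ahler form in a given K\"ahler class.

\item[(B)] (Demailly-P\u{a}un \cite[Theorem 0.1]{DP}) The K\"ahler cone is a connected component of the set of real $(1,1)$ classes $\beta$ with $\int_V\beta^{\dim V}>0$ for all irreducible subvarieties $V\subset X$.

\item[(C)] (Collins-Jacob-Yau \cite[Theorem 1.2]{CJY}) Let $\theta\in(0,\pi)$ and $\int_X(\alpha+\ii\omega)^3\in\mathbb R_{>0}\cdot e^{\ii\theta}$. If some $\alpha_\vp$ satisfies $\sum_i\arccot\lambda_i<\pi$ and $\arccot\lambda_i+\arccot\lambda_j<\theta$ for all $i\ne j$, then \eqref{dHYM} has a smooth solution.

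\item[(D)] (Siu \cite{Siu}) If $\psi$ is quasi-psh and $b>0$, the set where the Lelong number $\nu(\psi,\cdot)$ is at least $b$ is a proper analytic subset.

\item[(E)] (Hironaka; see \cite{Wlodarczyk}) Let $Z\subsetneq X$ be analytic with singular locus $Z'$. There is a composition $\pi:\tilde X\to X$ of blow-ups with smooth centers, with exceptional divisor $E=\pi^{-1}(Z')$, such that the strict transform $\tilde Z$ is smooth. Given a K\"ahler form $\chi$, the usual construction of K\"ahler forms on blow-ups provides $\ell\in C^\infty(\tilde X\setminus E)$, tending to $-\infty$ at $E$, such that $\pi^*\chi+\delta\ddb\ell$ extends to a K\"ahler form on $\tilde X$ for all small $\delta>0$.

\item[(F)] (Regularized maximum \cite[I.5.18, I.5.19]{Demailly}) The function $\rmax$ is smooth, and it ignores any argument that is smaller than another by more than a prescribed small amount. At each point, $\ddb\,\rmax_j w_j$ dominates a convex combination of the $\ddb w_j$. Suppose that finitely many open sets $B_j$ cover $X$, that $w_j$ is smooth near $\bar B_j$, and that each $x\in\partial B_j$ lies in some $B_k$ with $w_k(x)>w_j(x)$. Then $\rmax\{w_j(x):x\in B_j\}$ is smooth on $X$, if the prescribed amount is small enough.
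\end{enumerate}

\medskip

Now let $\chi,\sigma$ be K\"ahler forms. For a semipositive $(1,1)$ form $\gamma$ at a point, with eigenvalues $\mu_1\leq\mu_2\leq\mu_3$ relative to $\sigma$, define
\begin{equation}\label{def-P}
P(\gamma)=\sqrt{\mu_1\mu_2}=\min_H\left(\frac{\gamma^2|_H}{\sigma^2|_H}\right)^{1/2},
\end{equation}
where $H$ runs over complex $2$-planes. Since $\sqrt{\det}$ is concave on semipositive $2\times2$ matrices, $P$ is concave. It is also continuous, nondecreasing and homogeneous of degree one.

\begin{defn}
A real $(1,1)$ form $\gamma$ is admissible on a complex subspace $W\subset T_xX$ if $\gamma|_W>0$ and $\gamma^2>\sigma^2$ on every $2$-plane in $W$. A function $u$ is admissible on $W$ if $\chi+\ddb u$ is. For $W=T_xX$ we say admissible at $x$; this means $\gamma>0$ and $P(\gamma)>1$.
\end{defn}

Admissibility is an open and convex condition. It passes to subspaces and survives the addition of a semipositive form. By (F), it is therefore preserved by $\rmax$. Theorem~\ref{cone} asks for a smooth function that is admissible at every point.

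Finally, fix finitely many charts $z_j$, $j\geq1$, each defined near $\{|z_j|\leq2\}$, such that the sets $\{|z_j|<\frac12\}$ cover $X$. Put $B_j=\{|z_j|<1\}$. Fix a smooth radial probability density supported in the unit ball of $\mathbb C^3$. For a function or current $f$, we write $f_{j,r}$ for its convolution with this kernel at scale $r$ in the chart $z_j$.

\section{Proof of Theorem~\ref{cone}}

We assume \eqref{hyp} throughout this section. The first lemma is the heart of the proof, and it uses only the inequality on $X$.

\begin{lma}\label{iteration}
There are a $\chi$-psh function $\psi\leq0$ and a constant $\ve>0$ such that $\psi_{j,r}-\ve|z_j|^2$ is admissible at every point of $\bar B_j$, for all $j$ and all small $r$.
\end{lma}

\begin{proof}
Define $\tau>1$ by $\int_X\chi^3=3\tau^2\int_X\chi\wedge\sigma^2$. Starting from $\gamma_0=\chi$, use (A) to find K\"ahler forms $\gamma_k\in[\chi]$ with
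\[
\gamma_k^3=3\tau^2\,\gamma_{k-1}\wedge\sigma^2,\qquad k\geq1.
\]
Put $f_k=\operatorname{tr}_\sigma\gamma_k$. The eigenvalues of $\gamma_k$ satisfy $\mu_1\mu_2\mu_3=\tau^2f_{k-1}$ and $\mu_3\leq f_k$. Hence
\[
P(\gamma_k)\geq\tau\,(f_{k-1}/f_k)^{1/2}.
\]
Let $T_N=\frac1N\sum_{k=1}^N\gamma_k$. Concavity and the arithmetic-geometric mean inequality give
\begin{equation}\label{telescope}
P(T_N)\geq\Big(\prod_{k=1}^NP(\gamma_k)\Big)^{\frac1N}\geq\tau\Big(\frac{f_0}{f_N}\Big)^{\frac1{2N}}\geq\tau\Big(1-\frac{f_N}{2Nf_0}\Big).
\end{equation}
The last step uses $s^{-a}\geq1-a\log s\geq1-as$ for $a,s>0$. Since $\int_Xf_N\sigma^3$ is independent of $N$, the right side of \eqref{telescope} tends to $\tau$ in $L^1$.

Write $T_N=\chi+\ddb\phi_N$ with $\sup_X\phi_N=0$. A subsequence of $\phi_N$ converges in $L^1$ to a $\chi$-psh function $\phi\leq0$. Put $T=\chi+\ddb\phi$. On a coordinate ball of radius $r$, the form $\sigma$ is at least $(1-Cr)$ times its value at the center. So \eqref{def-P} and Jensen's inequality give
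\[
P\big((T_N)_{j,r}\big)\geq(1-Cr)\big(P(T_N)\big)_{j,r}\quad\text{on }\bar B_j.
\]
Letting $N\to\infty$ with $r$ fixed, we get $P(T_{j,r})\geq(1-Cr)\tau$.

Choose $t\in(\tau^{-1},1)$, and then $\ve>0$ such that $(1-t)\chi>\ve\ddb|z_j|^2$ on each $\bar B_j$. For $\psi=t\phi$ we have
\[
\chi+\ddb\big(\psi_{j,r}-\ve|z_j|^2\big)=t\,T_{j,r}+\big(\chi-t\chi_{j,r}-\ve\ddb|z_j|^2\big).
\]
For small $r$, the last bracket is positive and $P(t\,T_{j,r})>1$.
\end{proof}

To patch these local functions, we compare convolutions in different charts.

\begin{lma}\label{compare}
Let $\psi\leq0$ be $\chi$-psh.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] If $\nu(\psi,\cdot)<b$ on a compact set $K\subset\bar B_k$, then $\psi_{k,r}\geq b\log r$ on $K$ for all small $r$.
\item[(b)] There is $A>0$ such that, uniformly on each $\bar B_j\cap\bar B_k$ as $r\to0$,
\[
\psi_{k,r}\geq\Big(1+\frac A{|\log r|}\Big)\psi_{j,r}-o(1).
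\]
\end{enumerate}
\end{lma}

\begin{proof}
We work in the chart $z_k$. Take $h=C(|z_k|^2-4)$ with $C$ so large that $g=\psi+h$ is psh. Then $g\leq\psi\leq0$ on $\{|z_k|\leq2\}$. For $x\in\bar B_k$, both $g_{k,r}(x)$ and $m(r)=\max_{\bar B(x,r)}g$ are convex in $\log r$ and nonpositive at $r=1$. Their quotients by $\log r$ are therefore nondecreasing in $r\in(0,1)$.

(a) The continuous functions $g_{k,r}/\log r$ decrease to $\nu(\psi,\cdot)$ as $r\downarrow0$. By compactness they are smaller than $b$ on $K$ for small $r$. Thus $\psi_{k,r}\geq g_{k,r}\geq b\log r$ there.

(b) Fix $L\geq3$ such that, for $x\in\bar B_j\cap\bar B_k$ and small $r$, the $z_j$-ball of radius $r$ about $x$ lies in $B(x,Lr)$. The monotonicity above gives
\[
m(Lr)-m(r)\leq\frac{\log L}{|\log(Lr)|}\,|m(Lr)|.
\]
Pick $y\in\bar B(x,r)$ with $g(y)=m(r)$. The function $m(Lr)-g$ is nonnegative and superharmonic on $B(y,2r)$, which contains $B(x,r)$. By the mean value inequality,
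\begin{align*}
m(Lr)-g_{k,r}(x)&\leq\frac C{r^6}\int_{B(y,2r)}\big(m(Lr)-g\big)\\
&\leq C'\big(m(Lr)-m(r)\big)\leq\frac A{|\log r|}\,|m(Lr)|.
\end{align*}
That is, $g_{k,r}(x)\geq(1+A/|\log r|)\,m(Lr)$. To conclude, note that $g_{k,r}(x)=\psi_{k,r}(x)+h(x)+O(r)$, while $m(Lr)\geq\psi_{j,r}(x)+h(x)-O(r)$ by the choice of $L$.
\end{proof}

The inequalities on surfaces take care of the points where the Lelong number is large.

\begin{lma}\label{near}
For every analytic subset $Z\subsetneq X$, some $u\in C^\infty(X)$ is admissible at every point of $Z$.
\end{lma}

\begin{proof}
We use induction on $\dim Z$, the empty set being trivial. Let $Z'$ be the singular locus and $M=Z\setminus Z'$. By induction, some $u'\in C^\infty(X)$ is admissible at every point of an open set $U\supset Z'$.

Apply (E), and let $\tilde\chi$ be the K\"ahler form extending $\pi^*\chi+\delta\ddb\ell$. By \eqref{hyp}, we can take $\delta$ so small that $\int_{\tilde S}\tilde\chi^2>\int_{\tilde S}\pi^*\sigma^2$ on each of the finitely many two-dimensional components $\tilde S$ of $\tilde Z$. By (A), there is $g\in C^\infty(\tilde S)$ such that $\tilde\chi+\ddb g$ is a K\"ahler form on $\tilde S$ whose square is $\pi^*\sigma^2$ plus a positive volume form. Put $g=0$ on the other components of $\tilde Z$. Then $v=\delta\ell+g$ is a smooth function on $\tilde Z\setminus E\cong M$. It is admissible on $TM$ and tends to $-\infty$ at $Z'$.

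Take $C$ so large that $w=\rmax(v,u'-C)$ equals $v$ near the compact set $Z\setminus U$ in $M$. Then $w$ is admissible on $TM$, and $w=u'-C$ near $Z'$. The function $w-(u'-C)$ has compact support in $M$, so it extends to a smooth function with compact support in $X\setminus Z'$. Adding $u'$ to this extension, we obtain $u''\in C^\infty(X)$ that is admissible on $TM$ and at every point of $Z'$.

It remains to treat the normal directions. Let $\rho=\sum_a\zeta_a\sum_l|f_{a,l}|^2$, where $\{\zeta_a\}$ is a partition of unity and the $f_{a,l}$ generate the ideal of $Z$ near the support of $\zeta_a$. Along $Z$ we have $\ddb\rho\geq0$, and its kernel at $x\in M$ is $T_xM$. As $R\to\infty$, the lowest $\dim T_xM$ eigenvalues of $\chi+\ddb(u''+R\rho)$ at such a point tend to those of $(\chi+\ddb u'')|_{T_xM}$, and the others tend to $+\infty$. Hence the subsets of $Z$ on which $u''+R\rho$ is admissible cover $Z$. They are open and increase with $R$, so one of them is all of $Z$.
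\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Take $\psi$ and $\ve$ from Lemma~\ref{iteration} and $A$ from Lemma~\ref{compare}. Put $b=\ve/(6A)$. By (D) and Lemma~\ref{near}, there are an open set $B_0\supset\{\nu(\psi,\cdot)\geq b\}$ and a function $u\in C^\infty(X)$ that is admissible at every point of $\bar B_0$. Define
\[
w_0=u+2b\log r,\qquad w_j=\psi_{j,r}-\ve|z_j|^2\quad(j\geq1).
\]
For small $r$, each $w_j$ is admissible at every point of $\bar B_j$.

\begin{claim}
If $r$ is small, then for each $j\geq0$ and $x\in\partial B_j$ there is $k\geq0$ with $x\in B_k$ and $w_k(x)>w_j(x)$.
\end{claim}

By Lemma~\ref{compare}(a), for small $r$ and all $i\geq1$,
\begin{equation}\label{outside}
\psi_{i,r}\geq b\log r\quad\text{on }\bar B_i\setminus B_0.
\end{equation}
Given $x\in\partial B_j$, choose $k\geq1$ with $|z_k(x)|<\frac12$. There are three cases, and in each of them the required smallness of $r$ is independent of $x$.
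\begin{itemize}\setlength{\itemsep}{1mm}
\item If $j=0$, then \eqref{outside} gives $w_k(x)\geq b\log r-\ve>w_0(x)$.
\item If $j\geq1$ and $\psi_{j,r}(x)<3b\log r$, then $x\in B_0$ by \eqref{outside}, and $w_0(x)>3b\log r>w_j(x)$.
\item If $j\geq1$ and $\psi_{j,r}(x)\geq3b\log r$, then Lemma~\ref{compare}(b) gives
\[
w_k(x)\geq\psi_{j,r}(x)-3Ab-\frac\ve4-o(1)=w_j(x)+\frac\ve4-o(1).
\]
\end{itemize}
This proves the claim. By (F), the function $\rmax\{w_j(x):x\in B_j\}$ is smooth and admissible at every point of $X$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Write $a_k=\int_X\alpha^k\wedge\omega^{3-k}$. We first restate the hypotheses without winding angles.

\begin{lma}\label{restate}
Conditions {\rm(i)--(iii)} hold if and only if there is $\theta\in(0,\frac\pi2)$ such that, with $c=\cot\theta$,
\begin{gather}
\int_X(\alpha+\ii\omega)^3\in\mathbb R_{>0}\cdot e^{\ii\theta},\qquad 3a_1>ca_0,\label{onX}\\
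0<\operatorname{Arg}\int_V(\alpha+\ii\omega)^{\dim V}<\theta\label{onV}
\end{gather}
for all irreducible curves and surfaces $V\subset X$.
\end{lma}

\begin{proof}
Suppose that $\Im\,Z_V>0$, and that (i) holds if $V=X$. We check that $\vp_V$ is defined and lies in $(0,\pi)$. If $\dim V\leq2$, then $\Im\,Z_V(t)=t\,\Im\,Z_V>0$ and the initial argument is $\frac\pi2$ or $0$, so this is clear. If $V=X$, the curve
\[
6Z_X(t)=(3t^2a_1-a_3)+\ii\,t(3a_2-t^2a_0)
\]
has initial argument $-\frac\pi2$. It crosses the real axis exactly once, at the point $(9a_1a_2-a_0a_3)/a_0>0$, and the assertion follows. In both cases Definition~\ref{def-Z} then gives
\[
\operatorname{Arg}\int_V(\alpha+\ii\omega)^{\dim V}=\pi-\vp_V.
\]
So, given (i), conditions (ii) and (iii) are equivalent to the first part of \eqref{onX} together with \eqref{onV}, where $\theta=\pi-\vp_X$. The first part of \eqref{onX} reads
\begin{equation}\label{phase}
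a_3-3a_1=c\,(3a_2-a_0),\qquad 3a_2>a_0.
\end{equation}
It implies $9a_1a_2-a_0a_3=(3a_1-ca_0)(3a_2-a_0)$. In its presence, (i) is therefore equivalent to $3a_1>ca_0$.
\end{proof}

\begin{lma}\label{shift}
Assume \eqref{onX} and \eqref{onV}. Then $[\alpha-c\omega]$ contains a K\"ahler form $\chi$, and \eqref{hyp} holds with $\sigma=\sqrt{1+c^2}\,\omega$.
\end{lma}

\begin{proof}
For a curve $\Gamma$ and a surface $S$, condition \eqref{onV} says that $\int_\Gamma\alpha>c\int_\Gamma\omega$ and $\int_S(\alpha^2-\omega^2)>2c\int_S\alpha\wedge\omega>0$. Using also \eqref{phase}, we find for every $t\leq c$ that $\int_\Gamma(\alpha-t\omega)>0$ and
\begin{align*}
\int_S(\alpha-t\omega)^2&>2(c-t)\int_S\alpha\wedge\omega+(1+t^2)\int_S\omega^2>0,\\
\int_X(\alpha-t\omega)^3&=3(c-t)a_2+(3a_1-ca_0)+t^2(3a_1-ta_0)>0.
\end{align*}
The class $[\alpha-t\omega]$ is K\"ahler for $t\ll0$. By (B), it is K\"ahler for $t=c$. At $t=c$ the two formulas become $\int_S\chi^2>\int_S\sigma^2$ and
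\[
\int_X\chi^3=(1+c^2)(3a_1-ca_0)=3\int_X\chi\wedge\sigma^2+2c(1+c^2)a_0.
\]
Since $c>0$, this proves \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i)--(iii), and take $\theta$ from Lemma~\ref{restate}. By Lemma~\ref{shift} and Theorem~\ref{cone}, there is a K\"ahler form $\alpha_\vp-c\omega$ whose eigenvalues relative to $\sigma$ have pairwise products larger than one. In terms of the eigenvalues of $\alpha_\vp$ relative to $\omega$, this says that $\lambda_i>c$ and $(\lambda_i-c)(\lambda_j-c)>1+c^2$ for $i\neq j$. Thus
\[
\cot(\arccot\lambda_i+\arccot\lambda_j)=\frac{\lambda_i\lambda_j-1}{\lambda_i+\lambda_j}>c.
\]
As the $\lambda_i$ are positive, we get $\arccot\lambda_i+\arccot\lambda_j<\theta$. Summing over the three pairs gives $\sum_i\arccot\lambda_i<\frac32\theta<\pi$. Now (C) provides a solution of \eqref{dHYM}.

Conversely, let $\alpha_\vp$ solve \eqref{dHYM} with $\theta\in(0,\frac\pi2)$. Then $(\alpha_\vp+\ii\omega)^3/\omega^3$ has argument $\theta$ everywhere, and every $\lambda_i$ exceeds $c=\cot\theta>0$. Integration gives \eqref{onX}. By the interlacing of eigenvalues, $(\alpha_\vp+\ii\omega)^p/\omega^p$ has argument in $(0,\theta)$ on every complex $p$-plane with $p=1,2$. This sector is convex, so integration gives \eqref{onV}. Lemma~\ref{restate} now yields (i)--(iii).
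\end{proof}

\begin{rem}
Section 4 also shortens the proof for a reader who prefers to quote \cite[Corollary 1.4]{CLT}, as in \cite{CL}. The class of $\Re(\alpha+\ii\omega)^k-c\,\Im(\alpha+\ii\omega)^k$ is $[\chi]$ for $k=1$ and $[\chi^2-\sigma^2]$ for $k=2$. With $[\chi]$ as the auxiliary K\"ahler class, the hypotheses of that corollary follow at once from \eqref{onX} and Lemma~\ref{shift}.
\end{rem}

\end{document}
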